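\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}

\begin{document}

\title{The Quadratic Stable Range of the Colored Jones Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armond proved that the first $N$ coefficients of the $N$-th colored Jones polynomial of an adequate link are given by one power series in $q$. We show that one series in $q$ and $q^N$ gives the first $N^2$ coefficients for an alternating link, and the first $N(N+1)/2$ for an adequate link, for every $N$. The congruences behind both statements are sharp. For alternating links, the remainder has a tail of its own, which we compute.
\end{abstract}

\maketitle

\section{Introduction}

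The colored Jones polynomial of a link is a sequence of Laurent polynomials, indexed by the dimension $N\geq1$ of the representation that colors each component. We write $\hat J_N(q)$ for the unreduced polynomial divided by its lowest monomial. Thus the unknot has $\hat J_N=(1-q^N)/(1-q)$.

Dasbach and Lin \cite{dl} conjectured that for an alternating knot the lowest $N$ coefficients do not change when $N$ is increased. Armond \cite{ar} proved this for all $A$-adequate links:
\begin{equation}\label{armond}
\hat J_{N+1}\equiv \hat J_N \pmod{q^N}.
\end{equation}
The limit $\Phi_0(q)$ is called the tail. Rozansky \cite{ro} categorified this result. Arbitrary links need not have a tail \cite{ad,lv}. Garoufalidis and L\^e \cite{gl} treated alternating links independently, and showed that for these links the tail is the first term of an expansion in powers of $q^N$.

\begin{definition}
For $F=\sum_{i\geq0}\Phi_i(q)x^i\in\mathbb Z((q))[[x]]$, put $F_k(x)=\sum_{i<k}\Phi_i(q)x^i$. We call $F$ the stable series of a link if $q^{-(k-1)N}\bigl(\hat J_N-F_k(q^N)\bigr)\to0$ $q$-adically as $N\to\infty$, for every $k\geq1$.
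\end{definition}

The error bound in \cite[Section 1.5]{gl} has the form $q^{kN-Ck^2-C'}$. Its constants depend on the link, and $N$ must be large in terms of $k$. Walsh \cite{wa} studied the first corrections by skein theory, in ranges linear in $N$. We ask how much of $\hat J_N$ the stable series really accounts for. Put $a_+=\max(a,0)$ and
$$\rho_g(N)=g\,\frac{N(N+1)}2-N,\qquad \psi_g(k)=\sum_{i\geq1}(k+1-gi)_+ .$$

\begin{theorem}\label{thmalt}
Suppose a link has a reduced alternating diagram whose $A$-graph $G$ has girth $g$, $2\leq g<\infty$. Then for all $N,k\geq1$,
$$\hat J_N\equiv F_k(q^N)\pmod{q^{kN-\psi_g(k)}}.$$
For $k=gN$ the modulus is $q^{\rho_g(N)}$. Since $\psi_g(k)\leq\psi_2(k)=\lfloor k^2/4\rfloor$, every alternating link satisfies
$$\hat J_N\equiv F_{2N}(q^N)\pmod{q^{N^2}}.$$
\end{theorem}

\begin{theorem}\label{thmad}
Every $A$-adequate link has a stable series, and for all $N,k\geq1$,
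$$\hat J_N\equiv F_k(q^N)\pmod{q^{kN-k(k-1)/2}}.$$
For $k=N$ the modulus is $q^{N(N+1)/2}$.
\end{theorem}

Armond's theorem is the case $k=1$. Both theorems also hold for the reduced polynomial, and mirror images give the statements for the head. One can eliminate $F$ by applying $\prod_{i<k}(\mathsf E-q^i)$, where $\mathsf E$ raises $N$ by one. This extends \eqref{armond} to
$$\sum_{i=0}^k(-1)^iq^{i(i-1)/2}\qb ki\hat J_{N+k-i}\equiv0\pmod{q^{kN}}$$
for all $A$-adequate links and all $N,k\geq1$. For alternating links the modulus improves to $q^{kN+\lfloor(k-1)^2/4\rfloor}$.

The next theorem shows that these results are sharp. A cycle of $G$ is chordless if no other edge has both ends on it.

\begin{theorem}\label{thmsharp}
{\rm(a)} For a non-split link as in Theorem \ref{thmalt},
$$\lim_{N\to\infty}(-1)^{gN}q^{-\rho_g(N)}\bigl(F_{gN}(q^N)-\hat J_N\bigr)=\sum_C\Phi_0(G/C).$$
Here $C$ runs over the chordless cycles of length $g$, and $\Phi_0(G/C)$ is the tail of the alternating link whose $A$-graph is obtained by contracting $C$ to a point.

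{\rm(b)} For every $k\geq1$ there is an $A$-adequate link for which the lowest exponent of $\hat J_N-F_k(q^N)$ is exactly $kN-k(k-1)/2$, for all $N>k$.
\end{theorem}

Part (a) describes a second tail, which lies beyond all orders of the stable series. Its constant term is the number of cycles $C$. So for large $N$ the modulus $q^{\rho_g(N)}$ is exact for every link whose graph is simple or has an edge of multiplicity exactly two. For example, the second tail of the figure-eight knot is $1/(1-q)$ and begins in degree $N^2$. That of the Borromean rings is $4/(1-q)$ and begins in degree $(3N^2+N)/2$. If $g=2$ and no edge has multiplicity exactly two, the limit is zero and we do not determine the exact range. Part (b), with $k\geq3$, shows that the exponent $kN-\lfloor k^2/4\rfloor$ does not extend to adequate links.

\subsection{Plan of paper}
Section \ref{background} collects the skein theory. In Section \ref{main} we reduce the congruences to estimates for rational functions of $x=q^N$, and construct these functions for alternating links. Section \ref{proofs} proves Theorems \ref{thmalt} and \ref{thmad}. Section \ref{sharp} proves Theorem \ref{thmsharp}.

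\section{Background}\label{background}

\subsection{Alternating and Adequate}
The $A$-graph $G$ of a diagram $D$ has a vertex for each circle of the all-$A$ state and an edge for each crossing. The diagram is $A$-adequate if $G$ has no loops. For a connected alternating diagram the circles bound disjoint disks in the sphere, and $G$ is a checkerboard graph. Every connected plane graph arises in this way.

Throughout, $n=N-1$, $q=A^{-4}$ and $q^{1/2}=A^{-2}$. Let $\langle D\rangle_n$ be the Kauffman bracket of $D$ with the Jones--Wenzl idempotent $f^{(n)}$ on each component. If $G$ has $c$ edges and $v$ vertices, put
\begin{equation}\label{normal}
\hat J_N=A^{-cn^2}(-q^{1/2})^{vn}\langle D\rangle_n .
\end{equation}
For an $A$-adequate diagram this lies in $1+q\mathbb Z[q]$ and agrees with the polynomial of the introduction. Under connected sum, $\frac{1-q}{1-q^N}\hat J_N$ is multiplicative. A loop in a checkerboard graph is a nugatory crossing, and contributes the factor $\pm q^{N(N-1)/2}$ to \eqref{normal}.

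\subsection{Skein Theory}
Write $[m]=(q^{m/2}-q^{-m/2})/(q^{1/2}-q^{-1/2})$, $\Delta_m=(-1)^m[m+1]$ and $(z)_k=\prod_{i=0}^{k-1}(1-zq^i)$. Let $\qb mk=(q)_m/((q)_k(q)_{m-k})$. The degree $d(f)$ of a Laurent series is its lowest exponent of $q$. We use four known facts.

\smallskip
\emph{Crossings.} By Yamada's formula (see \cite[Section 3]{ha}), a crossing of two strands colored $n$ equals
\begin{equation}\label{cross}
A^{n^2}\sum_{j=0}^nq^{j^2/2}\qb nj H_j .
\end{equation}
In $H_j$, $n-j$ strands of each cable follow the $A$-smoothing and $j$ follow the $B$-smoothing, with $f^{(n)}$ on all four ends.

\smallskip
\emph{Trivalent graphs} \cite{mv}. Two strands colored $a,b$ fuse to a strand colored $c$ with coefficient $\Delta_c/\theta(a,b,c)$. With $S=(a+b+c)/2$,
$$\theta(a,b,c)=(-1)^S\frac{[S+1]!\,[S-a]!\,[S-b]!\,[S-c]!}{[a]!\,[b]!\,[c]!},\qquad d(\theta)=-S/2 .$$
A half twist multiplies the fused term by $\bigl((-1)^{(a+b-c)/2}A^{a+b-c+(a^2+b^2-c^2)/2}\bigr)^{\pm1}$. A tetrahedron with edge colors $c_e$, half-sums $a_i$ at its four vertices and half-sums $b_l$ along its three $4$-cycles has value
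\begin{equation}\label{tet}
\frac{\prod_{i,l}[b_l-a_i]!}{\prod_e[c_e]!}\sum_{\max a_i\leq r\leq\min b_l}\frac{(-1)^r[r+1]!}{\prod_i[r-a_i]!\prod_l[b_l-r]!}.
\end{equation}

\smallskip
\emph{Orientations.} A crossingless skein can be evaluated by summing over the orientations of its strands. A strand that turns counterclockwise through the angle $2\pi r$ has weight $(-q^{-1/2})^r$. For $n$ parallel strands pointing upward, let a word $w$ record which are reversed. Let $\operatorname{inv}w$ count the pairs in which a reversed strand lies to the left of an unreversed one. Then $f^{(n)}$ preserves the number $a$ of reversed strands, and its matrix entries are \cite{fk}
\begin{equation}\label{jw}
q^{(\operatorname{inv}w+\operatorname{inv}w')/2}\Big/\qb na .
\end{equation}
Indeed, this is the orthogonal projection onto the common kernel of the Temperley--Lieb generators.

\smallskip
\emph{Hooks.} If a crossingless matching has word length $h$ in the Temperley--Lieb generators, then its coefficient in $f^{(n)}$ has degree at least $h/2$ \cite[Lemma 3]{ar}.

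\section{The Main Lemmas}\label{main}

For $P=\sum p_ix^i$ and an integer $t\geq0$, put
$$d_t(P)=\inf_i\,\bigl(d(p_i)+it\bigr).$$
Rational functions are expanded at $x=0$. We have $d_t(PQ)\geq d_t(P)+d_t(Q)$, with equality for polynomials. Also $d_t(1-xq^{-i})=-(i-t)_+$, and $d_t\bigl(1/(1-xq^{-i})\bigr)=0$ for $i\leq t$.

\begin{lemma}\label{sum}
Let $\rho$ be a function with $\rho(t)/t\to\infty$. Suppose we have a family of rational functions $P(x)$, each with an integer level $t(P)\geq0$, such that:
\begin{enumerate}
\item $d_t(P)\geq\rho(t)$ for $t=t(P)$;
\item for each $t$ and $B$, only finitely many $P$ of level $t$ have $d_{t+1}(P)\leq B$;
\item $\hat J_N=\sum_{t(P)<N}P(q^N)$ for all $N\geq1$.
\end{enumerate}
Then $F=\sum P$ converges coefficientwise, it is the stable series, and
$$d\bigl(\hat J_N-F_k(q^N)\bigr)\geq\min_{t\geq0}\bigl(\rho(t)+k(N-t)\bigr).$$
\end{lemma}

\begin{proof}
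If $P=\sum p_ix^i$ has level $t$, then $d(p_i)\geq\rho(t)-it$. Together with (2), this gives convergence. If $t<N$, the series converges at $x=q^N$, and $P$ contributes $\sum_{i\geq k}p_iq^{iN}$ to $\hat J_N-F_k(q^N)$. If $t\geq N$, it contributes $-\sum_{i<k}p_iq^{iN}$. In both cases each term has degree at least $\rho(t)+i(N-t)\geq\rho(t)+k(N-t)$. Finally $\Phi_k=\lim q^{-kN}(\hat J_N-F_k(q^N))$, so $\Phi_k\in\mathbb Z((q))$ by induction.
\end{proof}

Multiplying each $P$ by $\bigl((1-x)/(1-q)\bigr)^{\pm1}$ preserves (1) and (2). This is why Theorems \ref{thmalt} and \ref{thmad} also hold for the reduced polynomial.

We now construct such a family for a connected alternating diagram. Its graph $G$ may have loops for the rest of this section. Let $f_\infty$ be the unbounded face, and fix integers $j=(j_e)$, $j_e\geq0$, on the edges. As in \cite{gl}, states will be described by labels on regions.

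For a half-edge $\eta$ of $e$ at $v$, let $f(\eta)$ be the face that precedes it counterclockwise around $v$. Consider integer labels $\beta_f$ on faces and $\gamma_e$ on edges such that
$$\beta_{f_\infty}=0,\qquad 0\leq s_\eta:=\beta_{f(\eta)}-\gamma_e\leq j_e\quad\text{for all }\eta .$$
There are finitely many such labelings. Put
$$p_\eta(y)=\prod_{i=1}^{s_\eta}(1-yq^{\gamma_e+i})\prod_{i=s_\eta+1}^{j_e}(yq^{\gamma_e}-xq^{-i}),\qquad p_v=\prod_{\eta\text{ at }v}p_\eta .$$
Let $b_v$ be the least label of a face at $v$, and define
\begin{equation}\label{Iv}
I_v(x)=\sum_{a\geq0}yp_v(y)\Big|_{y=q^{a-b_v}}-\sum_{a\geq0}yp_v(y)\Big|_{y=xq^{a-b_v}} .
\end{equation}
The sums are geometric, so $I_v$ is a polynomial in $x$ over $\mathbb Q(q)$. Finally let
\begin{equation}\label{Rj}
R_j(x)=\prod_e\frac{(-1)^{j_e}q^{j_e(j_e+1)/2}}{(q)_{j_e}(xq^{-j_e})_{j_e}}\sum_{\beta,\gamma}q^{\sum\gamma_e-\sum\beta_f}\prod_\eta\qb{j_e}{s_\eta}\prod_vI_v(x).
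\end{equation}

\begin{lemma}\label{state}
Expand \eqref{normal} by applying \eqref{cross} at every crossing. For $\max j_e<N$, the term indexed by $j$ is $R_j(q^N)$. Moreover, $I_v(q^N)=0$ whenever $1\leq N\leq j_e$ for some edge $e$ at $v$.
\end{lemma}

\begin{proof}
The skein indexed by $j$ is carried by a track with three kinds of branches. Each corner of $G$ gives a \emph{corner} with $n$ strands, carrying $f^{(n)}$. Each half-edge gives an \emph{arc} with $n-j_e$ strands. Each side of an edge gives a \emph{side} with $j_e$ strands. Direct the corners and arcs counterclockwise around their vertices, and extend this direction along the sides. At $\eta$, a corner splits into an arc and the side facing $f(\eta)$. The arc then merges with the other side of $e$ to form the next corner.

Sum over orientations. The numbers of reversed strands form a conserved flow on the track. Such a flow is given uniquely by labels $\alpha_v,\beta_f,\gamma_e$ on the bounded complementary regions. It equals $\alpha_v+\beta_f$ on a corner, $u=\alpha_v+\gamma_e$ on an arc, and $s=\beta_f-\gamma_e$ on a side. A unit of $\alpha$, $\beta$ or $\gamma$ has rotation number $1$, $-1$ or $1$ respectively. The flow of all strands has $\alpha=n$, $\beta=0$ and $\gamma_e=-j_e$. So after the normalization \eqref{normal}, the turning weights multiply to
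$$(-q^{1/2})^{\sum j_e}\,q^{\sum\alpha_v-\sum\beta_f+\sum\gamma_e}.$$

Now use \eqref{jw}. At a junction, the inversion number of the corner is the sum of those of the arc and the side, plus $u(j_e-s)$. Summing over words on an arc gives $\qb{n-j_e}u$, and on a side gives $\qb{j_e}s$. The total of $u(j_e-s)$ over the splitting junctions equals its total over the merging junctions. Indeed, the difference is $\sum_\eta(\alpha_v+\gamma_e)(\beta_{f'}-\beta_{f(\eta)})$, where $f'$ follows $\eta$. Here the $\alpha$-terms telescope around each vertex, and the $\gamma$-terms cancel between the two ends of each edge. Thus, with $x=q^N$, each half-edge contributes $\qb{j_e}{s_\eta}$ times
$$q^{u(j_e-s_\eta)}\qb{n-j_e}u\Big/\qb n{u+s_\eta}=\frac{p_\eta(q^{\alpha_v})}{(xq^{-j_e})_{j_e}} .$$
Since $\qb n{j}=(xq^{-j})_j/(q)_j$, we obtain \eqref{Rj} with $I_v$ replaced by $\sum q^\alpha p_v(q^\alpha)$. This sum is over the $\alpha$ with $0\leq\alpha+\gamma_e\leq n-j_e$ for all $e$ at $v$.

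On the other hand, $I_v(q^N)$ is the same sum over the larger range $0\leq\alpha+b_v\leq n$. We claim that the extra terms vanish, for every $N\geq1$. Suppose $\alpha+\gamma_e<0$ for some $e$ at $v$. Start at a corner labeled $b_v$ and go counterclockwise to the first half-edge $\eta$ with this property. Then $\gamma_e<-\alpha\leq\beta_{f(\eta)}$, so the first product in $p_\eta(q^\alpha)$ is zero. If $\alpha+\gamma_e+j_e>n$ for some $e$, the same walk finds $\eta$ with $\beta_{f(\eta)}<N-\alpha\leq\gamma_e+j_e$, and the second product is zero. This proves the claim. If $j_e\geq N$, the smaller range is empty, so $I_v(q^N)=0$.
\end{proof}

Let $E_i=\{e:j_e\geq i\}$. Let $V_i$ be the set of its endpoints, and $r_i$ the number of edges in a spanning forest of $E_i$.

\begin{lemma}\label{estimate}
If $|E_i|\leq|V_i|$ for all $i>t$, then
$$d_t(R_j)\geq B_j(t):=\sum_{i\geq1}\Bigl(\bigl(\min(i,t)-1\bigr)|E_i|+r_i\Bigr).$$
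\end{lemma}

\begin{proof}
Put $\varphi(j)=\sum_{i=1}^j(i-t)_+$. We first estimate the polynomial $R_j\prod_e(xq^{-j_e})_{j_e}$. A \emph{term} of it is given by $\beta,\gamma$ and one value $y=y_v$ in \eqref{Iv} for each $v$. Put $\alpha_v=d_t(y_v)$ and $u_\eta=\alpha_v+\gamma_e$. For a nonzero term we claim that
\begin{equation}\label{half}
d_t\bigl(p_\eta(y_v)\bigr)\geq-\varphi(j_e)+(-u_\eta)_+ .
\end{equation}
This is clear if $u=u_\eta\geq0$. If $u<0$, the walk in the previous proof shows that $y_v$ comes from the second sum in \eqref{Iv}. Hence $u+s_\eta\geq t$. The first product in $p_\eta$ then has $d_t\geq-\binom{-u}2\geq-\varphi(s_\eta)-u$. The second has $d_t\geq\varphi(s_\eta)-\varphi(j_e)$. This proves \eqref{half}.

Choose a spanning tree $T$ that maximizes $\sum_{e\in T}j_e$; by the greedy algorithm the maximum is $\sum r_i$. Root $T$ at a vertex $v_0$ of $f_\infty$, and root the dual spanning tree at $f_\infty$. As in Kauffman's states \cite{ka}, the edges leading toward the roots match the edges of $G$ with the vertices $v\neq v_0$ and the faces $f\neq f_\infty$. Write $e(v)$ and $e(f)$ for this matching. Adding the degrees in \eqref{Rj} and \eqref{half}, a term has
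\begin{equation}\label{term}
d_t\geq\sum_e\left(\binom{j_e}2-2\varphi(j_e)\right)+\sum_ir_i+\mathcal E,
\end{equation}
where
$$\mathcal E=\alpha_{v_0}+\sum_{v\neq v_0}(\alpha_v+\gamma_{e(v)})_++\sum_{f\neq f_\infty}(j_{e(f)}+\gamma_{e(f)}-\beta_f).$$
Every summand of $\mathcal E$ is nonnegative.

The denominator of $R_j$ is $\prod_i(1-xq^{-i})^{|E_i|}$. By Lemma \ref{state} the numerator is divisible by $(1-xq^{-i})^{|V_i|}$. So the factors with $i>t$ cancel, and cancelling them raises $d_t$ by $\sum_e\varphi(j_e)$. The factors with $i\leq t$ do not lower $d_t$. Finally, $\binom j2-\varphi(j)=\sum_{i=1}^j(\min(i,t)-1)$.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

\subsection{Alternating links}

\begin{proof}[Proof of Theorem \ref{thmalt}]
We may assume the diagram is connected. Otherwise take an alternating connected sum of its pieces; this keeps $g$ and changes $\hat J_N$ by a power of $(1-q^N)/(1-q)$.

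Give $R_j$ the level $h=h(j)$, the largest $i$ for which $E_i$ contains a cycle, or $0$ if there is none. For $i>h$ the set $E_i$ is a forest, so Lemma \ref{estimate} applies for all $t\geq h$. In $B_j(h)$, the summands with $i>h$ equal $h|E_i|\geq0$. Those with $i\leq h$ are at least $(i-1)g+(g-1)$. Hence $d_h(R_j)\geq\rho_g(h)$. Since $G$ has no loops, $B_j(h+1)\geq\max j_e$, which gives condition (2) of Lemma \ref{sum}.

If $h<N\leq\max j_e$, then $E_N$ is a nonempty forest. So $|V_N|>|E_N|$, and $R_j(q^N)=0$. With Lemma \ref{state} this gives condition (3). The theorem follows, because $\max_t(kt-\rho_g(t))=\psi_g(k)$.
\end{proof}

\subsection{Adequate links}
A state circle may now have crossings on both sides, and \eqref{Rj} no longer applies. We evaluate the circles one at a time by fusion. Put
$$\lambda_{m,J}=\frac{\theta(m,m,2J)}{\theta(m-1,m-1,2J)}=-\frac{[m+J+1][m-J]}{[m]^2}.$$
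On the summand of color $2J$, the element $H_j$ acts by $\prod_{i<j}\lambda_{n-i,J}$. From $[a][b]-[a-i][b-i]=[i][a+b-i]$ we get, with $x=q^N$,
\begin{equation}\label{unit}
q^{j^2/2}H_j=\prod_{i=0}^{j-1}\frac{(1-x/q)^2\,q^{1/2}H_1+(1-q^i)(1-x^2q^{-i-1})}{(1-xq^{-i-1})^2}.
\end{equation}
So the $j$-th term in the sum \eqref{cross} is a polynomial in $q^{1/2}H_1$ whose coefficients have $d_t\geq0$ for all $t\geq j$.

Fix a term $j\neq0$ in the expansion of $\hat J_N$, and an edge $e_0$ where $j_e$ takes its maximum $M$. Expand all the other edges by \eqref{unit}. We picture each $H_1$ as a shaded \emph{strip} joining two state circles, and $H_M$ as $M$ parallel strips. Put $\omega(J)=J(J-1)/4$. Every strip carries the factor $q^{1/2}$, and each end of $e_0$ carries a further factor $q^{\omega(M)}$.

Place $\infty$ in the complementary region of the state circles that contains $e_0$. Every other region has one outer boundary circle, its \emph{parent}. The remaining boundary circles of a region are its \emph{children}. We work outward from the innermost circles.

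\smallskip
\emph{Evaluating a circle.} Suppose the inside of a circle has been reduced to a crossingless matching of the ends of the inner strips. Call the shaded regions of this matching \emph{blocks}. A \emph{leg} of spin $J$ is a planar trivalent tree attached to the outside of the circle by an edge of color $2J$, whose free ends are ends of strips. A trivial leg is empty. We use three moves.
\begin{enumerate}
\item[(a)] Fuse the two bundles at an outer end of $H_i$, where $i=1$ or $M$. This gives legs of spin $0\leq J\leq i$, with coefficients $\Delta_{2J}/\theta(i,i,2J)$ of degree $(i-J)/2$.
\item[(b)] Fuse two adjacent legs of spins $J_1,J_2$ into a leg of spin $J_3$, and remove the resulting triangle. The arc of the circle has color $m=n-\epsilon$, with $\epsilon\in\{0,1\}$.
\item[(c)] Remove a block. Cut the circle at a base point, and take a block with no other block between its attachments. Between each two consecutive attachments, fuse the legs into one, possibly trivial, of some spin $J$. Absorbing the inner arc that spans this leg lowers the color under it to $n-1$, and gives the factor
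$$\lambda_{n,J}=-q^{-1/2}\frac{(1-xq^J)(1-xq^{-J-1})}{(1-x/q)^2}.$$
Starting from a trivial leg, fuse these legs one after another into a running leg, which we always take as the first leg in (b). Then absorb the last arc of the block. This restores the color $n$, with coefficient $1$.
\end{enumerate}
When no blocks remain, fuse all the legs into one. Its spin must be $0$. The circle then contributes $(-q^{1/2})^n\Delta_n=(1-x)/(1-q)$ and leaves a tree behind. Once this is done for all children of a region, expand the idempotents in their trees and delete the closed loops. This gives matchings inside the parent, and we continue.

A complete set of choices gives a rational function $P(x)$, which we call a \emph{piece}. To estimate it we need two lemmas. In move (b), put $S=J_1+J_2+J_3$ and $J^*=\max J_i$. Let
$$w(\delta)=\frac{\delta-J_3}2+\frac12\sum_{i<l}(\delta-J_i)(\delta-J_l),\qquad w=w(J^*).$$
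When $\epsilon=1$, we include in the coefficient of the move the factor $q^{1/2}\lambda_{n,J_2}$ that came with the second leg. For a given $t$, call the move a \emph{loss} if $\epsilon=1$ and $J_1<J^*=t$.

\begin{lemma}\label{fusion}
Let $t\geq\max(1,J^*)$. The coefficient of move {\rm(b)} has denominators $1-xq^{-i}$ only with $i\leq t$. It has $d_t\geq w$, unless the move is a loss. In that case it has $d_t\geq w-1$ and vanishes at $x=q^{t+1}$.
\end{lemma}

\begin{proof}
By \eqref{tet}, the coefficient without the factor $q^{1/2}\lambda_{n,J_2}$ is
$$\sum_{\delta=J^*}^{S-J^*}\pm\frac{[2J_3+1]!\,[J_1]!^2[J_2]!^2}{[S+1]!\prod_i[S-\delta-J_i]!\,[\delta-J_i]!}\cdot\frac{[m-J_1]!\,[m-J_2]!\,[m+S-\delta+1]!}{[m]!\,[m-\delta]!\,[m+J_3+1]!},$$
with the terms $\delta>m$ omitted. Since $d([a]!)=-a(a-1)/4$, the $\delta$-th term is a constant of degree $w(\delta)$, independent of $n$, times
$$(xq^{J_3+1-\epsilon})_{S-\delta-J_3}\;\frac{\prod_{J_1<i\leq\delta}(1-xq^{-i-\epsilon})}{\prod_{0<i\leq J_2}(1-xq^{-i-\epsilon})}.$$
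This expression vanishes automatically for $\delta>m\geq J_1$. If $\epsilon=1$ and $J_2>0$, the last factor of the denominator is cancelled by $\lambda_{n,J_2}$. This proves the claim about denominators.

In the numerator, a factor with $i\leq J^*$ has negative $d_t$ only at a loss. There it is the single factor $1-xq^{-t-1}$, which occurs for every $\delta$. For $\delta=J^*+a$, the factors with $i>J^*$ lower $d_t$ by at most $a(a+3)/2\leq(3a^2+a)/2\leq w(\delta)-w$.
\end{proof}

For a leg of spin $J$, let $\sigma$ be the largest spin of a leg used in its construction, itself included. Its \emph{shadow} is obtained by replacing each idempotent by the identity. Shade the regions of the shadow alternately, so that the strips are shaded, and let $z$ be the number of shaded regions. Define
$$\Pi=\frac{z-J}2+2\omega(\sigma)-\omega(J).$$

\begin{lemma}\label{potential}
In move {\rm(b)} we have $z_3\geq\max(z_1,z_2)$ and $\Pi_1+\Pi_2+w\geq\Pi_3$. If $J_1<\sigma_1=J^*=\sigma_3=t$, then $\Pi_1+\Pi_2+w\geq\Pi_3+t-1$. Every leg has $z\geq\sigma$.
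\end{lemma}

\begin{proof}
No strand of a shadow returns to the edge by which the leg is attached. So the $J$ shaded bands along that edge lie in different regions, and $z\geq J$. The move joins $\nu=J_1+J_2-J_3\leq2\min(J_1,J_2)$ pairs of strands, so
$$z_3=z_1+z_2-\lceil\nu/2\rceil\geq\max(z_1,z_2).$$
This also gives $z\geq\sigma$. Put $\nu_0=S-2J^*\geq0$, so that $\nu=\nu_0+2(J^*-J_3)$. Direct expansion gives
$$w-\tfrac12\lfloor\nu/2\rfloor+\sum_i\omega(J_i)=2\omega(J^*)+\omega(\nu_0)-\tfrac12\lfloor\nu_0/2\rfloor\geq2\omega(J^*).$$
Therefore
$$\Pi_1+\Pi_2+w-\Pi_3\geq2\bigl(\omega(\sigma_1)-\omega(J_1)+\omega(\sigma_2)-\omega(J_2)+\omega(J^*)-\omega(\sigma_3)\bigr).$$
Since $\sigma_3=\max(\sigma_1,\sigma_2,J^*)$, the right side is nonnegative. In the special case it is at least $2\omega(t)-2\omega(t-1)=t-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmad}]
We apply Lemma \ref{sum} to the pieces, with $\rho(t)=t(t+1)/2$. The term $j=0$ is a power of $(1-x)/(1-q)$ and gets level $0$. For any other piece, let $z_c$ and $\sigma_c$ belong to the final leg of the circle $c$. Let $t$ be the maximum of $M$ and all the $\sigma_c$. Call the piece \emph{exceptional} if $t=1$ and some block has two or more losses. An exceptional piece gets level $2$, and the others get level $t$. There are finitely many pieces of each level.

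We first check condition (3). For a given $n$, the pieces that actually occur are those with $t\leq n$ and no leg of spin $n$ on an arc of color $n-1$. If $t=n$ and there is such a leg, then the first one in its block causes a loss. So the piece vanishes at $x=q^N$, by Lemma \ref{fusion}. Exceptional pieces do not occur for $N=2$. This proves (3). It remains to prove (1). Assume for now that the piece is not exceptional.

\smallskip
\emph{Circles.} In move (a) with $i=1$, the coefficient has degree exactly $\Pi$. With $i=M$, including the factor $q^{\omega(M)}$, it has degree
\begin{equation}\label{credit}
\Pi+\bigl(\omega(M)-\omega(J)\bigr)+(M-z)/2\geq\Pi .
\end{equation}
A second or later loss in a block satisfies the special hypothesis of Lemma \ref{potential}, and has $t\geq2$. So it is paid for by the surplus $t-1$. Suppose the matching inside $c$ has $p$ blocks with $a$ attachments in all. There are $a-p$ factors $\lambda_{n,J}$. Lemmas \ref{fusion} and \ref{potential} show that the coefficients of the moves on $c$ have total
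\begin{equation}\label{circle}
d_t\geq\binom{\sigma_c}2+\frac{z_c}2-\frac{a-p}2-\begin{cases}p&\text{if }\sigma_c=t,\\0&\text{if }\sigma_c<t.\end{cases}
\end{equation}
For the two circles at $e_0$, \eqref{credit} allows us to replace $\binom{\sigma_c}2$ by $\omega(M)+(M-z_c)/2$.

\smallskip
\emph{Regions.} Define the \emph{charge} of a region as the sum of the following: $1/2$ for each strip in it; $z_c/2$ for each child $c$; the degree of the coefficient from expanding the idempotents; $-1/2$ for each of the $\ell$ closed loops; and the last two terms of \eqref{circle} for its parent. Then
\begin{equation}\label{total}
d_t(P)\geq\sum_c\binom{\sigma_c}2+\sum(\text{charges}).
\end{equation}
Replacing a Temperley--Lieb generator by the identity changes either $\ell$ or $p$ by one, and so changes $(-\ell\pm p)/2$ by $1/2$. By Armond's bound on hooks, we may therefore bound the charge from below by replacing each tree with its shadow.

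The shaded surface then consists of $z_c$ disks for each child $c$, joined by strips. Consider a component with $V$ disks and $E$ strips between disks. If it misses the parent, it has $E-V+2$ closed boundary loops and contributes $V-1$. If it meets the parent, it gives one block and $E-V+1$ closed loops. It then contributes $V$ if the parent has $\sigma<t$, and $V-1$ otherwise. So every charge is nonnegative.

By adequacy, no strip joins a circle to itself. So a component that misses the parent contains disks of at least two children. Hence, if the region has no parent or its parent has $\sigma<t$, its charge is at least $z_c$ for each child $c$.

\smallskip
\emph{Conclusion.} Suppose some circle has $\sigma_c=t$, and take an outermost one. The region outside it has charge at least $z_c\geq t$. So \eqref{total} gives $d_t(P)\geq\binom t2+t$. Otherwise $t=M$. If $c,c'$ are the circles at $e_0$, then
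$$d_t(P)\geq2\omega(M)+\frac{M-z_c}2+\frac{M-z_{c'}}2+\max(z_c,z_{c'})\geq\binom t2+t .$$

For an exceptional piece, run the same estimates for $d_2$, where there are no losses. The move that was the second loss has $J_1=0$, $\sigma_1=1$ and $J_2=J_3=1$. So its circle has $z_c\geq2$. The region outside this circle has charge at least $2$, and the region inside has charge at least $1$. Thus $d_2(P)\geq3=\rho(2)$.

This proves (1). The theorem follows, because $\max_t(kt-t(t+1)/2)=k(k-1)/2$.
\end{proof}

\section{Sharpness}\label{sharp}

\subsection{The second tail}
For any connected plane graph, Lemma \ref{estimate} gives $d(R_j(q^N))\geq\sum_e\binom{j_e}2$ when $\max j_e<N$. Hence
\begin{equation}\label{tail}
\sum_jR_j(0)=\lim_{N\to\infty}\hat J_N .
\end{equation}
This is the tail if the graph has no loops, and zero otherwise.

\begin{proof}[Proof of Theorem \ref{thmsharp}(a)]
Put $k=gN$ and $\rho=\rho_g$. We may discard contributions whose degree exceeds $\rho(N)$ by an amount that tends to infinity with $N$. Let $m$ be the largest $i$ with $|E_i|>|V_i|$, or $0$ if there is none. Then $m\leq h=h(j)$.

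If $m\geq N/2$, then $B_j(h)\geq\rho(h)+\binom m2$, because $|E_m|>g$. By the proof of Lemma \ref{sum}, the contribution of $R_j$ has degree at least $\rho(N)+\binom m2$, so we discard it. If $m<N/2$, apply Lemma \ref{estimate} with $t=\min(h,\lceil N/2\rceil)$. At $x=q^N$, the function $R_j$ and its truncation differ in degree at least $\rho(t)+k(N-t)\geq\rho(N)+N-t$. So $F_k(q^N)-\hat J_N$ may be replaced by
$$\sum_{h(j)\geq N,\ m<N/2}R_j(q^N).$$
Each summand has degree at least $B_j(N)$. If $B_j(N)-\rho(N)$ is bounded and $N$ is large, then $j_e=N$ on a cycle $C$ of length $g$, and the other $j_e$ are bounded.

Fix $C$ and these other $j_e$. Let $G'$ and $G''$ be the parts of $G/C$ outside and inside $C$. We claim that
\begin{equation}\label{claim}
(-1)^{gN}q^{-\rho(N)}R_j(q^N)\longrightarrow(1-q)R^{G'}_j(0)\,R^{G''}_j(0).
\end{equation}
The theorem follows by summing over the other $j_e$ and using \eqref{tail}. Indeed, a chord of $C$ gives a loop, and $G/C$ describes a connected sum.

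By Lemma \ref{state}, $R_j$ does not depend on which face is unbounded. So we may assume that $f_\infty$ borders $C$ and that $v_0\in C$. Put $x=Xq^N$. Each edge of $C$ has denominator $(1-X)(Xq)_{N-1}$, and each $I_v$ with $v\in C$ vanishes at $X=1$. So we delete the $g$ factors $1-X$, replace these $I_v$ by $-\partial I_v/\partial X$, and set $X=1$. The bound \eqref{term}, with $t=N$, survives these operations. Thus only the terms with $\mathcal E$ bounded matter, and this applies to each choice of the edge of $C$ that $T$ omits.

The omitted edge $e$ is matched with the face $f$ on its inner side. So $\beta_f=\gamma_e+N+O(1)$ for every edge of $C$. Labels outside $C$ are bounded, and labels inside differ from each other by bounded amounts. Since $\alpha_{v_0}$ is bounded, $y_{v_0}$ comes from the first sum in \eqref{Iv}, and so $\alpha_{v_0}+\gamma_e\geq0$ at $v_0$. Also $\gamma_e$ is at most an outside label. Hence the $\gamma_e$ on $C$ are bounded, and the inside labels are $N+O(1)$. It follows that $\alpha_v$ is bounded on and outside $C$, and is $-N+O(1)$ inside. In particular every $y_v$ equals $q^{\alpha_v}$. Only boundedly many terms remain, and we take their limits.

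Each vertex and each edge of $C$ has one half-edge in $C$ preceded by an outside face and one preceded by an inside face. For the first kind, $s=s_\eta$ and $u=u_\eta\geq0$ are bounded, and
$$p_\eta=(q^{u+1})_s\prod_{i=0}^{N-s-1}(q^u-Xq^i).$$
This vanishes at $X=1$, so the derivative falls on it. The result tends to $(q)_s(q)_\infty$ if $u=0$, and to $0$ otherwise. For the second kind, $r=N-s_\eta$ is bounded, and at $X=1$
$$p_\eta=(q^{u+1})_{N-r}\prod_{i=0}^{r-1}(q^u-q^i),$$
which is zero unless $r\leq u$. So along each edge of $C$ we have $\alpha_v=-\gamma_e$ at one end and $\alpha_v\geq-\gamma_e$ at the other. Going around $C$, all its $\alpha_v$ equal one number $\alpha$. All its $\gamma_e$ equal $-\alpha$, and $u=r=0$ throughout. Each edge of $C$ then contributes $(-1)^Nq^{N(N+1)/2}$ times
$$\qb Ns\frac{(q)_s(q)_\infty\cdot(q)_\infty}{(q)_N(q)_{N-1}}\longrightarrow1 .$$

For an inside half-edge at a vertex of $C$, $p_\eta$ tends to $1$ if $s_\eta=j_e$, and to $0$ otherwise. Every other $p_\eta$ tends to its value at $x=0$. Subtract $N-\alpha$ from the inside labels $\beta_f,\gamma_e$, and add it to the inside $\alpha_v$. An open disk has Euler characteristic $1$, so this extracts the factor $q^{\alpha-N}$. We have now found the monomial $(-1)^{gN}q^{\rho(N)}$. The outside sum, with the weight $q^\alpha$, is $R_j^{G'}(0)$. The inside sum is a series $Z$ that depends only on the inside, and $Z=1$ if the inside is empty. So the limit in \eqref{claim} is $R_j^{G'}(0)Z$.

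Apply this to the graph with everything outside $C$ deleted. The limit is $Z/(1-q)$. If we choose the unbounded face on the other side of $C$, the same limit is $R_j^{G''}(0)$. This proves \eqref{claim}.
\end{proof}

\subsection{Extremal adequate links}

\begin{proof}[Proof of Theorem \ref{thmsharp}(b)]
We describe an $A$-adequate diagram $D_{r,m}$ by its all-$A$ state. There is one central circle, with $r$ small circles $a_i$ outside it and $m$ small circles $b_i$ inside it. Each small circle is joined to the central one by two crossings. These are attached in the cyclic order
$$a_1,\dots,a_r,\ b_1,\dots,b_m,\ a_r,\dots,a_1,\ b_m,\dots,b_1 .$$
A small circle and its two crossings form a twist region. By fusion and the half twist formula, its normalized contribution is
$$\frac1{1-x}\sum_{K=0}^n\mu_KY_K,\qquad\mu_K=q^{K^2}(1-q^{2K+1}).$$
Here $x=q^N$, and $Y_K$ is an edge of color $2K$ joining the two points of attachment, multiplied by $\Delta_n/\theta(n,n,2K)$.

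The outer edges are parallel, so we can write $(\sum\mu_KY_K)^r=\sum c_JY_J$. The coefficient of $Y_{J_3}$ in $Y_{J_1}Y_{J_2}$ is the square of the coefficient of move (b), with $\epsilon=0$, times a quotient of $\Delta$'s and $\theta$'s of degree zero. So it has degree at least $2w$, and its limit as $N\to\infty$ has degree exactly $2w$. The formula for $w$ gives
$$\binom{J_1+1}2+\binom{J_2+1}2+2w\geq\binom{J_3+1}2,$$
with equality only for $J_3=J_1+J_2$. Also $K^2\geq\binom{K+1}2$, with equality only for $K\leq1$. Hence $d(c_J)\geq\binom{J+1}2$. In the limit, equality holds for $J=r$ and fails for $J>r$.

An inner edge $Y_K$ spans one end of $Y_J$. By \eqref{tet}, removing it gives the factor
$$\tau_{JK}=\frac{[n+1][n-J]![n-K]![J]!^2[K]!^2}{[n+J+1]!\,[n+K+1]!}\sum_i\frac{(-1)^i[n+J+K-i+1]!}{[J-i]!^2[K-i]!^2[i]!^2[n-J-K+i]!}.$$
The $i$-th term has degree $\binom{i+1}2+i(n-J-K+i)\geq0$. The term $i=0$, if present, is $1$ modulo $q^{N-J-K}$. Therefore $d(\tau_{JK}-1)\geq N-J-K$. For fixed $J$ and $K$, the terms $i=0,1$ give
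$$\tau_{JK}=1-x\frac{\xi_J\xi_K}{(1-q)^2}+O(x^2),\qquad\xi_J=(1-q^{-J})(1-q^{J+1}).$$
Put $\Lambda_J=(1-x)^{-1}\sum_{K\leq n}\mu_K\tau_{JK}$. Telescoping gives $\sum_{K\leq n}\mu_K=1-q^{N^2}$ and $\sum_{K\geq0}\mu_K\xi_K=q-1$. So $(\Lambda_J-1)/x$ has degree at least $-J$. It tends to $1+\xi_J/(1-q)$, which has degree exactly $-J$.

We have $\hat J_N(D_{r,m})=(1-x)^{1-r}(1-q)^{-1}\sum_Jc_J\Lambda_J^m$. Take the $k$-th difference in $m$, divide by $x^k$, and let $N\to\infty$. The degree bounds above justify passing to the limit termwise, and we get
$$\sum_{m=0}^k(-1)^{k-m}\binom km\Phi_k(D_{r,m})=\frac1{1-q}\sum_{J\geq0}(\lim c_J)\left(1+\frac{\xi_J}{1-q}\right)^k .$$
The $J$-th term has degree at least $\binom{J+1}2-kJ$. This bound takes its minimum $-\binom k2$ only at $J=k-1$ and $J=k$. For $r=k-1$, only the term $J=k-1$ attains it. So $d(\Phi_k(D_{k-1,m}))\leq-\binom k2$ for some $m\leq k$.

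By Theorem \ref{thmad}, equality holds. The same theorem, with $k+1$ in place of $k$, shows that $\Phi_kq^{kN}$ supplies the lowest term of $\hat J_N-F_k(q^N)$ for all $N>k$.
\end{proof}

\end{document}
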